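\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathbb I}
\newcommand{\ot}{\otimes}
\newcommand{\coH}{\mathfrak H}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Hopf adjunctions, comodules and the Wirthm\"uller isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L\dashv U$ be a left Hopf adjunction between monoidal categories, with $L$ precomonadic. Balan gave conditions on an object $C$ under which $L(C\ot-)$ is right adjoint to $U$. We prove this theorem, under the same hypotheses, by comparing the two hom-sets of the desired adjunction with one set of comodule morphisms. The argument needs neither the adjoint triangle theorem nor the preservation of an equaliser.

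We then deduce that the new adjunction is left coHopf, that $L$ is a Frobenius monoidal functor when $L\I$ is a Frobenius monoid, and the corresponding statements for Hopf monads.

\smallskip
{\bf MSC2020} 18M05; 18A40; 18C15; 16T05
\end{abstract}

\section{Introduction}

A finite-dimensional Hopf algebra is a Frobenius algebra~\cite{ls}, so induction and coinduction from the ground field agree. For Hopf monads and Hopf adjunctions~\cite{bv,blv}, one can expect agreement only up to a twist by an object $C$, which takes the place of the space of integrals. A statement of this form is called a \emph{Wirthm\"uller isomorphism}~\cite{fhm}.

\medskip

The main theorem of Balan's paper~\cite[\S4.1]{balan} is such a statement for arbitrary monoidal categories. It starts from a left Hopf adjunction $L\dashv U:\D\to\C$ with $L$ precomonadic, and from a duality between $L\I$ and $LC$ which respects the coactions of $L\I$. Under one further monomorphism condition, it concludes that $U\dashv L(C\ot-)$. The Frobenius-type theorems of that paper, for adjunctions and for monads, rest on this result.

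The original proof applies Dubuc's adjoint triangle theorem~\cite{dubuc} to an auxiliary adjunction $LU\dashv L(C\ot U-)$. This describes the prospective right adjoint as the equaliser of a parallel pair. A large diagram chase identifies the pair. A further computation, whose details are omitted there, shows that $L(C\ot-)$ preserves the descent equaliser.

\medskip

We replace these steps by two explicit maps
\[
\C(UA,X)\xrightarrow{\ \Psi\ }\D(A,L(C\ot X))\xrightarrow{\ \Phi\ }\Hom^{L\I}(L\I\ot A,LX),
\]
where the last set consists of morphisms of left $L\I$-comodules. The composite is bijective by precomonadicity, and $\Phi$ is injective by the monomorphism condition. Hence $\Psi$ is bijective. The benefit of using comodules is that the only descent condition to be checked, the colinearity of $\Phi(f)$, is an instance of the assumed compatibility between the duality and the coactions.

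\medskip

The ingredients have earlier sources. The formula for $\Psi$ comes from the comparison map of Fausk, Hu and May~\cite[\S4]{fhm}. It also occurs in the last part of Balan's proof, together with descent and cancellation of the monomorphism. The identification of the comonad $LU$ with $L\I\ot-$ is due to Brugui\`eres, Lack and Virelizier~\cite[\S6]{blv}. The map $\Phi$ is modelled on the classical description of comodule morphisms by a cotensor product with a dual; see~\cite{bw}. We prove directly everything that the theorem requires from these sources.

We know of no other proof of the theorem in its original generality. Yadav~\cite{yadav} uses its case $C=\I$ as an input. Flake, Laugwitz and Posur~\cite{flp} assume that both adjunctions are given. The related results of~\cite{bds} and~\cite{chr} concern tensor-triangulated and rigid categories, respectively.

\medskip

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} contains the proof and its Frobenius-type consequences, and Section~\ref{sec:monads} translates them to monads. The remaining theorem of~\cite{balan}, on linearly distributive functors, is not needed for any of this; the appendix gives it a short separate proof.

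\section{Preliminaries}\label{sec:prelim}

\subsection{Monoidal conventions and Frobenius structures}

The unit object is $\I$ and identity morphisms are written $1$. Juxtaposition denotes composition and binds more tightly than $\ot$. As coherence permits, we suppress the constraints of monoidal categories and of strong monoidal functors.

A comonoid $K$ with comultiplication $\Delta$ is a \emph{Frobenius monoid} if it is equipped with $m:K\ot K\to K$ and a two-sided unit $u:\I\to K$ for $m$, such that
\[
(1\ot m)(\Delta\ot1)=\Delta m=(m\ot1)(1\ot\Delta).
\]
A functor with a monoidal structure $(r,r_0)$ and a comonoidal structure $(\Delta,\Delta_0)$ is \emph{Frobenius monoidal}~\cite{dp} if
\begin{align}
\Delta_{X,Y\ot Z}\,r_{X\ot Y,Z}&=(1\ot r_{Y,Z})(\Delta_{X,Y}\ot1),\label{F1}\\
\Delta_{X\ot Y,Z}\,r_{X,Y\ot Z}&=(r_{X,Y}\ot1)(1\ot\Delta_{Y,Z}).\label{F2}
\end{align}

\subsection{Hopf and coHopf operators}

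Fix a strong monoidal functor $U:\D\to\C$ and a left adjoint $L$, with unit $\eta$ and counit $\epsilon$. The letters $X,Y,Z$ denote objects of $\C$, and $A,B$ objects of $\D$. The functor $L$ has its usual comonoidal structure~\cite{kelly}: the morphisms
\[
\Delta_{X,Y}:L(X\ot Y)\to LX\ot LY,\qquad \Delta_0:L\I\to\I
\]
are the transposes of $\eta_X\ot\eta_Y$ and $1_\I$. The adjunction is \emph{left Hopf}~\cite{blv} if all the morphisms
\[
H_{X,A}=(1\ot\epsilon_A)\Delta_{X,UA}:L(X\ot UA)\to LX\ot A
\]
are invertible. Note that $H_{X,A}$ is the transpose of $\eta_X\ot1_{UA}$. We have
\begin{align}
H_{X,LY}\,L(1\ot\eta_Y)&=\Delta_{X,Y},\label{H1}\\
(1\ot H_{Y,A})\Delta_{X,Y\ot UA}&=(\Delta_{X,Y}\ot1)H_{X\ot Y,A},\label{H2}\\
(H_{X,A}\ot1)H_{X\ot UA,B}&=H_{X,A\ot B}.\label{H3}
\end{align}
Indeed, \eqref{H1} follows from the naturality of $\Delta$ and $\epsilon_{LY}L(\eta_Y)=1$. Equation~\eqref{H2} is coassociativity followed by $1\ot1\ot\epsilon_A$. Both sides of~\eqref{H3} transpose to $\eta_X\ot1\ot1$.

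Suppose that also $U\dashv R$, with unit $\tau$ and counit $\xi$. Dually, $R$ is monoidal, with $r_{X,Y}$ and $r_0$ the transposes of $\xi_X\ot\xi_Y$ and $1_\I$. This adjunction is \emph{left coHopf} if all the morphisms
\[
\coH_{X,A}=r_{X,UA}(1\ot\tau_A):RX\ot A\to R(X\ot UA)
\]
are invertible. Here $\coH_{X,A}$ is the transpose of $\xi_X\ot1_{UA}$. Reversing the tensor products gives the right-handed notions, and \emph{(co)Hopf} means both left and right (co)Hopf.

\subsection{Precomonadic functors}

The functor $L$ is \emph{precomonadic} if its comparison functor to $LU$-coalgebras is fully faithful. Explicitly, $g\mapsto L(g)$ is a bijection from $\C(Y,X)$ onto the set of $h:LY\to LX$ such that
\begin{equation}\label{descent}
L(\eta_X)\,h=LU(h)\,L(\eta_Y).
\end{equation}
After transposing $h$ to a morphism $Y\to ULX$, this says that $\eta_X$ is the equaliser of $UL(\eta_X)$ and $\eta_{ULX}$.

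\section{Hopf adjunctions and twisted right adjoints}\label{sec:main}

\subsection{Comodules yield the Wirthm\"uller isomorphism}

Write $K$ for the comonoid $L\I$. Let $\Hom^K(K\ot A,LX)$ be the set of morphisms $k:K\ot A\to LX$ which are \emph{colinear}, meaning that
\begin{equation}\label{colinear}
\Delta_{\I,X}\,k=(1\ot k)(\Delta_{\I,\I}\ot1).
\end{equation}

\begin{lemma}\label{lem}
If $L\dashv U$ is left Hopf and $L$ is precomonadic, then
\[
\Lambda:\C(UA,X)\to\Hom^K(K\ot A,LX),\qquad \Lambda(g)=L(g)H_{\I,A}^{-1},
\]
is a well-defined bijection.
\end{lemma}

\begin{proof}
Compose~\eqref{descent} with the isomorphism $H_{\I,LX}$. By naturality and~\eqref{H1}, it becomes $\Delta_{\I,X}h=(1\ot h)\Delta_{\I,Y}$. For $Y=UA$ and $h=kH_{\I,A}$, this is equivalent to~\eqref{colinear}, by~\eqref{H2}.
\end{proof}

\begin{theorem}[Balan {\cite[\S4.1]{balan}}]\label{main}
Let $L\dashv U$ be a left Hopf adjunction and $C$ an object of $\C$. Suppose that:
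\begin{enumerate}
\item there are morphisms $u:\I\to LC$ and $m:K\ot LC\to K$ with
\begin{align}
(1\ot m)(\Delta_{\I,\I}\ot1)&=\Delta_{\I,\I}\,m,\tag{i}\\
(m\ot1)(1\ot\Delta_{C,\I})&=\Delta_{\I,\I}\,m,\tag{ii}\\
m(1\ot u)&=1_K,\tag{iii}\\
(1\ot m)(\Delta_{C,\I}u\ot1)&=\Delta_{C,\I};\tag{iv}
\end{align}
\item $L$ is precomonadic;
\item each $L(1_C\ot\eta_X)$ is a monomorphism.
\end{enumerate}
Then $U\dashv L(C\ot-)$, the adjunction bijection being
\[
\Psi:\C(UA,X)\to\D(A,L(C\ot X)),\qquad
\Psi(g)=L(1\ot g)\,H_{C,A}^{-1}\,(u\ot1_A).
\]
\end{theorem}

\begin{proof}
Put $e=\Delta_0m:K\ot LC\to\I$ and $d=\Delta_{C,\I}u:\I\to LC\ot K$. Composing (i) with $1\ot\Delta_0$, and (ii) with $\Delta_0\ot1$, gives
\begin{equation}\label{balanced}
(1\ot e)(\Delta_{\I,\I}\ot1)=m=(e\ot1)(1\ot\Delta_{C,\I}).
\end{equation}
Then (iii), and (iv) composed with $1\ot\Delta_0$, become the duality equations
\begin{equation}\label{duality}
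(e\ot1)(1\ot d)=1_K,\qquad (1\ot e)(d\ot1)=1_{LC}.
\end{equation}
For $f:A\to L(C\ot X)$, define
\[
\Phi(f)=(e\ot1_{LX})(1_K\ot\Delta_{C,X}f):K\ot A\to LX.
\]

\emph{(a) $\Phi(f)$ is colinear.} Coassociativity at $(C,\I,X)$, followed by~\eqref{balanced}, gives
\begin{align*}
\Delta_{\I,X}\Phi(f)
&=(e\ot1\ot1)(1\ot\Delta_{C,\I}\ot1)(1\ot\Delta_{C,X}f)\\
&=(1\ot e\ot1)(\Delta_{\I,\I}\ot1\ot1)(1\ot\Delta_{C,X}f)\\
&=(1\ot\Phi(f))(\Delta_{\I,\I}\ot1).
\end{align*}

\emph{(b) $\Phi$ is injective.} The second equation in~\eqref{duality} gives
\[
(1\ot\Phi(f))(d\ot1)=\Delta_{C,X}f,
\]
and $\Delta_{C,X}=H_{C,LX}L(1\ot\eta_X)$ is a monomorphism.

\emph{(c) $\Phi\Psi=\Lambda$.} By naturality and~\eqref{H2},
\[
\Delta_{C,X}\Psi(g)=(1\ot L(g))\,\Delta_{C,UA}H_{C,A}^{-1}\,(u\ot1)=(1\ot\Lambda(g))(d\ot1).
\]
The first equation in~\eqref{duality} now gives $\Phi(\Psi(g))=\Lambda(g)$.

\smallskip
Thus $\Phi$ is an injection into $\Hom^K(K\ot A,LX)$, and $\Phi\Psi$ is a bijection onto that set by Lemma~\ref{lem}. Hence $\Psi$ is bijective. Its formula is natural in $A$ and $X$.
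\end{proof}

\begin{remark}
\begin{enumerate}
\item The unit is $\tau_A=H_{C,A}^{-1}(u\ot1)$, so the adjunction is the same as the one constructed in~\cite{balan}.
\item The proof inverts only the operators $H_{\I,A}$ and $H_{C,A}$. Their invertibility for all $A$ can therefore replace the left Hopf condition in Theorem~\ref{main}.
\item Given hypothesis 2, hypothesis 3 is also necessary for the conclusion, since $\eta_X$ is a monomorphism and right adjoints preserve monomorphisms.
\end{enumerate}
\end{remark}

\begin{proposition}\label{cohopf}
The adjunction of Theorem~\ref{main} satisfies $\coH_{X,B}=H_{C\ot X,B}^{-1}$. In particular, it is left coHopf.
\end{proposition}

\begin{proof}
For $g:UA\to X$, equation~\eqref{H3} and naturality give
\[
\Psi(g\ot1_{UB})=L(1\ot g\ot1)\,H_{C\ot UA,B}^{-1}\,(\tau_A\ot1)=H_{C\ot X,B}^{-1}(\Psi(g)\ot1).
\]
Take $g=\xi_X$. Then $\Psi(g)=1$ and $\Psi(g\ot1)=\coH_{X,B}$.
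\end{proof}

\subsection{The ambidextrous case}

Taking $C=\I$ recovers the results of~\cite[\S4.2]{balan}. The passage below from $\coH=H^{-1}$ to the Frobenius laws is known: it is implicit there, and is stated in general in~\cite[Theorem~A]{flp}. We include the calculation.

\begin{theorem}\label{frob}
Suppose that $L\dashv U$ is left Hopf, that $L$ is precomonadic, and that $(m,u)$ makes the comonoid $L\I$ a Frobenius monoid. Then there is a left coHopf adjunction $U\dashv L$, and the induced monoidal structure makes $L$ Frobenius monoidal. If $L\dashv U$ is Hopf, then $U\dashv L$ is coHopf.
\end{theorem}

\begin{proof}
For $C=\I$, conditions (i)--(iii) are Frobenius monoid axioms, and (iv) follows from (i) and $m(u\ot1)=1$. The morphism $L(\eta_X)$ has the retraction $\epsilon_{LX}$. So Theorem~\ref{main} and Proposition~\ref{cohopf} give $U\dashv L$ with $\coH=H^{-1}$. The duals of~\eqref{H1} and~\eqref{H2} therefore read
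\[
r=L(1\ot\xi)H^{-1},\qquad Hr=(r\ot1)(1\ot H).
\]
Together with~\eqref{H1}, \eqref{H2} and naturality, they give
\begin{align*}
\Delta_{X,Y\ot Z}\,r_{X\ot Y,Z}
&=(1\ot L(1\ot\xi_Z))\,\Delta_{X,Y\ot ULZ}\,H_{X\ot Y,LZ}^{-1}\\
&=(1\ot r_{Y,Z})(\Delta_{X,Y}\ot1),\\
\Delta_{X\ot Y,Z}\,r_{X,Y\ot Z}
&=H_{X\ot Y,LZ}\,r_{X,Y\ot ULZ}\,(1\ot L(1\ot\eta_Z))\\
&=(r_{X,Y}\ot1)(1\ot\Delta_{Y,Z}).
\end{align*}
These are~\eqref{F1} and~\eqref{F2}.

If $L\dashv U$ is also right Hopf, reversing the tensor products produces a second adjunction $U\dashv L$, which is right coHopf. The canonical isomorphism between two right adjoints respects their counits, so it identifies their right coHopf operators. Hence the first adjunction is right coHopf too.
\end{proof}

\section{Hopf monads and their right adjoints}\label{sec:monads}

A comonoidal monad $(T,\mu,\eta,T_2,T_0)$ on $\C$ is \emph{left Hopf} if
\[
(1\ot\mu)T_2:T(X\ot TY)\to TX\ot TY
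\]
is always invertible. Right Hopf monads are defined by reversing the tensor product, and Hopf comonads by reversing the arrows. The monad is of \emph{descent type} if each $\eta_X$ is the equaliser of $T(\eta_X)$ and $\eta_{TX}$.

We use two standard facts. First, the category $\C^T$ of algebras is monoidal, its forgetful functor is strict monoidal, and the free--forgetful adjunction is left (right) Hopf exactly when $T$ is~\cite[Theorem~2.15]{blv}. Second, if $L\dashv U\dashv L$, then $UL$ is a \emph{Frobenius monad}, that is, a Frobenius monoid in the category of endofunctors~\cite{street}.

\begin{corollary}[{\cite[\S5.3]{balan}}]
Let $T$ be a left Hopf monad of descent type.
\begin{enumerate}
\item Suppose that $T$-algebra morphisms $u:\I\to TC$ and $m:T\I\ot TC\to T\I$ satisfy {\rm(i)--(iv)} with $\Delta=T_2$, and that each $T(1_C\ot\eta_X)$ is a monomorphism. Then $T\dashv T(C\ot-)$, and this right adjoint is a left Hopf comonad.
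\item Suppose that the comonoid $(T\I,T_2,T_0)$ is a Frobenius monoid in $\C^T$. Then $T\dashv T$, and $T$ is both a Frobenius monad and a Frobenius monoidal functor. If $T$ is also right Hopf, its right adjoint is a Hopf comonad.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L\dashv U$ be the free--forgetful adjunction. It is left Hopf, and $L$ is precomonadic because $T$ is of descent type. The faithful functor $U$ reflects monomorphisms. In case~1, Theorem~\ref{main} thus gives $U\dashv R=L(C\ot-)$, whence $T=UL\dashv UR=T(C\ot-)$. The left fusion operator of the comonad $UR$ is $U(\coH_{X,RY})$, which is invertible by Proposition~\ref{cohopf}.

In case~2, argue in the same way from Theorem~\ref{frob}. Applying $U$ to~\eqref{F1} and~\eqref{F2} gives these laws for $T$.
\end{proof}

\appendix
\section{Linearly distributive adjunctions by transposition}

Let $L\dashv U\dashv R$, with $U$ strong monoidal. This situation has two symmetries: reversing the tensor products, and reversing the arrows while exchanging $L$ and $R$. Consider natural transformations
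\[
\nu:LX\ot RY\to L(X\ot Y),\qquad \delta:R(X\ot Y)\to RX\ot LY,
\]
and their counterparts $\nu',\delta'$ for the reversed tensor products. They make $(R,L)$ a \emph{linearly distributive functor}~\cite{cs} if they satisfy (A1)--(A5) in the table below and the images of these equations under the symmetries. Moreover, $(\tau,\epsilon)$ and $(\xi,\eta)$ are the unit and counit of a linearly distributive adjunction $(U,U)\dashv(R,L)$ precisely when (A6), the equation
\begin{equation}\tag{A7}
U(\nu)(\eta\ot1)=\eta(1\ot\xi),
\end{equation}
and their images hold as well. The last column of the table belongs to the proof.
\[
\begin{array}{ll|l}
&\text{equation}&\text{transpose of either side}\\ \hline
\text{(A1)}&\nu(1\ot r_0)=1&\eta\\
\text{(A2)}&\nu(\nu\ot1)=\nu(1\ot r)&\eta(1\ot\xi\ot\xi)\\
\text{(A3)}&\nu'(1\ot\nu)=\nu(\nu'\ot1)&\eta(\xi\ot1\ot\xi)\\
\text{(A4)}&(\nu\ot1)(1\ot\delta)=\Delta\nu&(\eta_{X\ot Y}\ot\eta_Z)(1_X\ot\xi_{Y\ot Z})\\
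\text{(A5)}&(1\ot\nu)(\Delta\ot1)=\Delta\nu&(\eta_X\ot\eta_{Y\ot Z})(1_{X\ot Y}\ot\xi_Z)\\
\text{(A6)}&\epsilon\nu(1\ot\tau)=\epsilon\ot1&1_{UA\ot UB}
\end{array}
\]

\begin{theorem}[{\cite[\S3.2]{balan}}]
Transformations satisfying {\rm(A1)--(A7)} and their images exist if and only if $L\dashv U$ is Hopf and $U\dashv R$ is coHopf.
\end{theorem}

\begin{proof}
Equation (A7) is the transpose of $\nu H=L(1\ot\xi)$. If the four (co)Hopf operators are invertible, (A7) and its images therefore define $\nu,\nu',\delta,\delta'$. The two Hopf operators compose to an isomorphism
\[
L(UA\ot X\ot UB)\cong A\ot LX\ot B
\]
whose transpose is $1\ot\eta\ot1$. So a morphism $f$ out of $A\ot LX\ot B$ is determined by $U(f)(1\ot\eta\ot1)$, which we also call its transpose. Each of (A1)--(A6) has a domain of this form. To transpose its two sides, substitute (A7), its images
\[
U(\nu')(1\ot\eta)=\eta(\xi\ot1),\qquad (\xi\ot1)U(\delta)=(1\ot\eta)\xi,
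\]
the definitions $U(\Delta)\eta=\eta\ot\eta$, $\xi U(r)=\xi\ot\xi$, $\xi U(r_0)=1$, and the triangle identities. Both sides give the entry in the last column. The other equations follow by symmetry.

Conversely, put $J=\nu(1\ot\tau):LX\ot A\to L(X\ot UA)$. By (A7),
\[
JH=\nu H\,L(1\ot U(\tau))=L(1\ot\xi U(\tau))=1.
\]
By $H=\epsilon L(\eta\ot1)$, the naturality of $J$, and (A6),
\[
HJ=\epsilon J(L(\eta)\ot1)=(\epsilon\ot1)(L(\eta)\ot1)=1.
\]
The other three operators are invertible by symmetry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{balan} A.~Balan, \emph{On Hopf adjunctions, Hopf monads and Frobenius-type properties}, Appl. Categ. Structures 25 (2017), 747--774; arXiv:1411.2236.

\bibitem{bds} P.~Balmer, I.~Dell'Ambrogio and B.~Sanders, \emph{Grothendieck--Neeman duality and the Wirthm\"uller isomorphism}, Compos. Math. 152 (2016), 1740--1776.

\bibitem{blv} A.~Brugui\`eres, S.~Lack and A.~Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. 227 (2011), 745--800.

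\bibitem{bv} A.~Brugui\`eres and A.~Virelizier, \emph{Hopf monads}, Adv. Math. 215 (2007), 679--733.

\bibitem{bw} T.~Brzezi\'nski and R.~Wisbauer, \emph{Corings and Comodules}, London Math. Soc. Lecture Note Ser. 309, Cambridge University Press, 2003.

\bibitem{chr} F.~Calder\'on, S.~Higuera and A.~Rubiano, \emph{A Larson--Sweedler theorem for Hopf monads}, arXiv:2612.47380.

\bibitem{cs} J.~R.~B.~Cockett and R.~A.~G.~Seely, \emph{Linearly distributive functors}, J. Pure Appl. Algebra 143 (1999), 155--203.

\bibitem{dp} B.~Day and C.~Pastro, \emph{Note on Frobenius monoidal functors}, New York J. Math. 14 (2008), 733--742.

\bibitem{dubuc} E.~Dubuc, \emph{Adjoint triangles}, Lecture Notes in Math. 61, Springer, 1968, 69--91.

\bibitem{fhm} H.~Fausk, P.~Hu and J.~P.~May, \emph{Isomorphisms between left and right adjoints}, Theory Appl. Categ. 11 (2003), 107--131.

\bibitem{flp} J.~Flake, R.~Laugwitz and S.~Posur, \emph{Frobenius monoidal functors from ambiadjunctions and their lifts to Drinfeld centers}, arXiv:2410.08702.

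\bibitem{kelly} G.~M.~Kelly, \emph{Doctrinal adjunction}, Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem{ls} R.~G.~Larson and M.~E.~Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. 91 (1969), 75--94.

\bibitem{street} R.~Street, \emph{Frobenius monads and pseudomonoids}, J. Math. Phys. 45 (2004), 3930--3948.

\bibitem{yadav} H.~Yadav, \emph{Frobenius monoidal functors from (co)Hopf adjunctions}, arXiv:2209.15606.

\end{thebibliography}

\end{document}
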